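# A one-page proof that automorphisms of the category of free Lie algebras are semi-inner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mashevitzky, B. Plotkin and E. Plotkin proved that every automorphism of the category of finitely generated free Lie algebras over an infinite field is semi-inner. We give a direct proof, based on two comparisons of words in a free associative algebra. It needs no reduction theorem and no preliminary normalization of the automorphism. It works without change for every full and faithful endofunctor, over every integral domain.

## 1. The theorem and earlier proofs

Let $K$ be an integral domain, for example a field. Let $\mathcal C$ be the category whose objects are the free Lie $K$-algebras $L(X)$, where $X$ runs over the finite subsets of a fixed infinite set. Its morphisms are all Lie algebra homomorphisms. It makes no difference whether $X=\varnothing$ is allowed.

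Following [1], call a functor $\Phi:\mathcal C\to\mathcal C$ **semi-inner** if there are a ring automorphism $\sigma$ of $K$ and bijections $r_A:A\to\Phi A$, one for each object $A$, such that
$$
r_A(a+b)=r_A(a)+r_A(b),\qquad r_A([a,b])=[r_A(a),r_A(b)],\qquad r_A(\lambda a)=\sigma(\lambda)r_A(a),
$$
and $\Phi(f)=r_B\,f\,r_A^{-1}$ for every morphism $f:A\to B$.

**Theorem.** *Every full and faithful functor $\Phi:\mathcal C\to\mathcal C$ is semi-inner. In particular, every automorphism and every autoequivalence of $\mathcal C$ is semi-inner.*

### Previously known results

- **Mashevitzky, Plotkin and Plotkin** [1, Theorems 1 and 4] proved the statements on automorphisms and autoequivalences over an infinite field. They first describe the automorphisms of the monoid $\operatorname{End}L(x,y)$, using Cohn's theorem on automorphisms of free Lie algebras and the classification of the automorphisms of $\mathrm{GL}_2(K)$. They then prove and apply a reduction theorem.
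- **Lipyanski and Plotkin** [2] shortened this proof. They still pass through $\operatorname{End}L(x,y)$ and the reduction theorem.
- **Plotkin and Zhitomirski** [3, §2] gave the simplest earlier proof known to me, also over an infinite field. They normalize the automorphism so that it fixes all objects and all free generators. They then describe it by derived operations, which they determine by homogeneity.
- **Lipyanski** [4, Theorem C], again working through endomorphism monoids, extended the statement on automorphisms to domains over which every matrix of rank one is a column times a row. This class contains all fields and all unique factorization domains, but not $\mathbb Z[\sqrt{-5}]$.

### What is new

The main contribution is the simpler proof. It differs from that of [3] in two ways.

1. **The normalization stage is removed.** We pull the operations of $\Phi A$ back to $A$, where free generators are already known. We never have to prove beforehand that $\Phi$ preserves ranks or free generating sets, and we never factor or invert $\Phi$.
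2. **The operations are identified by two elementary lemmas.** The existence of subtraction forces the pulled-back addition to be $a+b$. Distributivity then forces the pulled-back bracket to be $c[a,b]$. Neither lemma needs infinitely many scalars.

As a by-product, the theorem holds for all integral domains and all full and faithful functors. To my knowledge, this generality is new.

The bijections $s_A$ used below come from the Yoneda lemma and appear in [1, §6] and [3]. Transporting operations along them and rescaling at the end are ideas from [3]. Sorting words by their last letter is Fox's free differential calculus [6], a standard tool for Lie algebra automorphisms (see, for example, [7]). No theorem from these papers is used.

## 2. The proof

We use one textbook fact [5, Ch. II, §3, no. 1, Theorem 1]:

> $L(X)$ is the Lie subalgebra generated by $X$ in the free associative algebra $K\langle X\rangle$, with bracket $[a,b]=ab-ba$.

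Thus each element of $L(X)$ is uniquely a linear combination of nonempty words in $X$. For $w\in L(x,y)$ and elements $a,b$ of an object $A$, write $w(a,b)$ for the image of $w$ under the substitution $x\mapsto a$, $y\mapsto b$.

A binary operation $*$, given on every object of $\mathcal C$, is **natural** if $f(a*b)=f(a)*f(b)$ for every morphism $f$. Taking $f$ to be the substitution above gives
$$
a*b=w(a,b),\qquad\text{where } w=x*y\in L(x,y). \tag{1}
$$

**Lemma 1.** *If a natural operation $\oplus$ makes every object an abelian group, then $a\oplus b=a+b$.*

*Proof.* Every morphism is a homomorphism of these groups. Hence their subtraction $\ominus$ is natural. Their neutral element is fixed by the zero endomorphism, so it is $0$.

Sort the words of $p=x\oplus y$ by their last letter:
$$
p=ux+vy,\qquad u,v\in K\langle x,y\rangle .
$$
By (1), the element $x=p\ominus y$ is a linear combination of nonempty products of $p$ and $y$. Sorting these by their last factor gives $g,h\in K\langle x,y\rangle$ with
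$$
x=gp+hy=(gu)\,x+(gv+h)\,y .
$$
Comparing the words that end in $x$ gives $gu=1$. Since $K$ is a domain, degrees add under multiplication, so $u\in K$. Now $x=x\oplus0=p(x,0)=ux$, so $u=1$. By symmetry $v=1$, and $p=x+y$. ∎

**Lemma 2.** *If a natural operation $*$ is additive in each argument, then there is $c\in K$ such that $a*b=c[a,b]$ on every object.*

*Proof.* Put $q=x*y$. By (1), in $L(x,y,z)$ we have
$$
q(x+z,y)=q(x,y)+q(z,y).
$$
Suppose that a word $m$ occurring in $q$ contains $x$ at least twice. Change one of its letters $x$ into $z$. The new word occurs on the left, because it arises exactly once from $m$ and from no other word of $q$. It does not occur on the right, because it contains both $x$ and $z$. This is a contradiction.

So every word of $q$ contains $x$ at most once, and likewise $y$ at most once. Hence $q$ is a Lie polynomial of degree at most two, that is, $q=\alpha x+\beta y+c[x,y]$. Finally, $x*0=0*y=0$ gives $\alpha=\beta=0$. ∎

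**Proof of the Theorem.**

*Step 1: the bijections.* Let $T=L(t)=Kt$. The monoid $\operatorname{End}L(X)$ is trivial if $X$ is empty, and is the nontrivial commutative monoid $(K,\cdot)$ if $|X|=1$. It is noncommutative if $X$ contains distinct letters $x,y$: sending all generators to $x$ does not commute with sending all generators to $y$. Since $\operatorname{End}\Phi A\cong\operatorname{End}A$, the algebra $\Phi T$ has exactly one free generator $e$, and $\Phi L(x,y)$ has at least two.

For $a\in A$, let $\hat a:T\to A$ be the morphism $t\mapsto a$, and put
$$
s_A(a)=\Phi(\hat a)(e).
$$
The map $s_A$ is bijective, being the composite of the bijections
$$
A\longrightarrow\operatorname{Hom}(T,A)\longrightarrow\operatorname{Hom}(\Phi T,\Phi A)\longrightarrow\Phi A .
$$
For $f:A\to B$ we have $\widehat{f(a)}=f\hat a$, and therefore
$$
s_B\,f=\Phi(f)\,s_A. \tag{2}
$$
We omit subscripts when they are clear.

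*Step 2: sum and bracket.* On every object define
$$
a\oplus b=s^{-1}\bigl(s(a)+s(b)\bigr),\qquad a*b=s^{-1}\bigl([s(a),s(b)]\bigr).
$$
Both operations are natural, because $f=s_B^{-1}\Phi(f)s_A$ and $\Phi(f)$ preserves sums and brackets. The operation $\oplus$ is an abelian group law, so Lemma 1 shows that $s$ is additive. Then $*$ is additive in each argument, and Lemma 2 gives $c\in K$ with
$$
[s(a),s(b)]=s\bigl(c[a,b]\bigr). \tag{3}
$$

*Step 3: scalars.* Define a bijection $\sigma:K\to K$ by $s_T(\lambda t)=\sigma(\lambda)e$. Take $f=\hat a$ in (2) and evaluate at $\lambda t$:
$$
s(\lambda a)=\Phi(\hat a)\bigl(\sigma(\lambda)e\bigr)=\sigma(\lambda)\,s(a). \tag{4}
$$
The map $\sigma$ is additive because $s_T$ is. It is multiplicative by (4) with $a=\mu t$. So it is a ring automorphism of $K$.

*Step 4: rescaling.* Put $\gamma=\sigma(c)$. By (3) and (4),
$$
[s(a),s(b)]=\gamma\,s([a,b]).
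$$
Choose $a,b\in L(x,y)$ so that $s(a)$ and $s(b)$ are distinct free generators of $\Phi L(x,y)$. The left side then contains a word with coefficient $1$, so $\gamma$ is a unit of $K$.

Set $r_A=\gamma^{-1}s_A$. These bijections are additive and $\sigma$-semilinear, and for all $a,b\in A$,
$$
[r_A(a),r_A(b)]=\gamma^{-2}\gamma\,s_A([a,b])=r_A([a,b]).
$$
Since $\Phi(f)$ is $K$-linear, (2) gives $r_Bf=\Phi(f)r_A$. Thus $\Phi$ is semi-inner. ∎

## 3. Comparison with earlier proofs

Unlike [1], the proof uses nothing about $\operatorname{Aut}L(X)$, $\operatorname{Aut}\mathrm{GL}_2(K)$ or $\operatorname{Aut}\operatorname{End}L(X)$. It also avoids the Hopf property and the fact that $L(x,y)$ generates the variety of Lie algebras.

In [3], the Lie algebra computation is short, but it rests on the general theory developed in §§2.2–2.4 of that paper. The table shows what happens to each part.

| Step in [3] | In this proof |
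|---|---|
| Construct the bijections $s_A$ (Theorem 1, first part) | Kept, as Step 1 |
| Use $\Phi^{-1}$ to show that $\Phi A\cong A$ and that $s_A$ takes bases to bases (Theorem 1, second part) | Not needed |
| Split off an inner automorphism to fix all objects (Lemmas 1 and 2) | Not needed |
| Split off another to fix all free generators (Theorem 2) | Not needed |
| Use these normalizations to show that the transported operations are polynomial (Theorem 3) | Formula (1), immediate from naturality |
| Find the polynomials by homogeneity over an infinite field (§2.5) | Lemmas 1 and 2, over any domain |
| Apply the criterion on central functions (Lemma 3) | Division by $\gamma$ |

The saving comes from the direction of transport. Pushing addition forward, as in [3], produces the element $s(x+y)$ of $\Phi L(x,y)$. To read it as a polynomial in $s(x)$ and $s(y)$, one first shows that these elements freely generate that algebra. Pulling addition back produces $s^{-1}(s(x)+s(y))$, which is already a polynomial in $x$ and $y$.

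**Remark.** The embedding $L(X)\subset K\langle X\rangle$ is the one ingredient of Section 2 that the Lie algebra argument of [3] does not use. Over an infinite field it too can be dropped, by inserting the homogeneity computation of [3] into our proof as follows.

Formula (4) depends only on Step 1. For $p=x\oplus y$ and $q=x*y$, it gives
$$
p(\lambda x,\lambda y)=\lambda p,\qquad q(\lambda x,\lambda y)=\lambda^2q\qquad(\lambda\in K).
$$
Since $K$ is infinite, $p$ and $q$ are homogeneous of degrees one and two. Hence $q=c[x,y]$, and $p=x+y$ because $0$ is neutral for $\oplus$. This replaces the two lemmas. In Step 4, $\gamma\ne0$ because $\Phi L(x,y)$ is nonabelian. This variant proves the theorem of [1] with a proper subset of the ingredients of [3].

Over finite fields, the grading alone cannot give Lemma 1. On the free nilpotent Lie algebras of class two over $\mathbb F_2$, which are also graded, $a+b+[a,b]$ is a second natural abelian group law.
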